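# The local Langlands correspondence for the minimal principal series of an arbitrary reductive p-adic group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be any connected reductive group over any non-archimedean local field. We parametrize, by enhanced Langlands parameters, all irreducible subquotients of representations induced from a minimal parabolic subgroup of $G$. The Langlands parameter is canonical and satisfies Borel's desiderata. There is no hypothesis on the inner form, the residual characteristic or the inducing representation. The two main steps are a comparison of the 2-cocycles on the two sides and a computation of the zeros and poles of the Plancherel measure.

## 1. Introduction

Let $F$ be a non-archimedean local field, with residue field of order $q$ and characteristic $p$, Galois group $\Gamma$ and Weil group $W_F$. Let $G$ be a connected reductive $F$-group. Let $M$ and $N$ be the centralizer and the normalizer of a maximal split torus, and put $W=N(F)/M(F)$.

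The *minimal principal series* $\mathrm{Irr}(G,M)$ consists of the irreducible smooth complex representations of $G(F)$ with cuspidal support on $M$. The group $M$ is a torus exactly when $G$ is quasi-split. Otherwise $M(F)$ has irreducible representations of arbitrarily large finite dimension.

### Known results

Building on Kazhdan–Lusztig and Reeder, Aubert, Baum, Plymen and Solleveld [ABPS1] treated split $G$, with $p$ not too small. They constructed a triangle of bijections between $\mathrm{Irr}(G,M)$, an extended quotient, and a set of enhanced parameters. The best general result is due to Solleveld [Sol2]. It covers all **quasi-split** groups over all $F$, and is canonical given a Whittaker datum. The recent categorical work [HSX] also concerns quasi-split groups.

For groups that are not quasi-split, the known cases include:

- inner forms of $\mathrm{SL}_n$ [HS, ABPS2];
- classical groups accessible by endoscopy (see [AMS3]);
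- unipotent representations [Lus3, Sol3];
- depth-zero blocks with non-singular cuspidal support [SX], and tame blocks that reduce to these, under restrictions on $p$ [Mis].

Aubert and Xu [AX] obtain bijections for general blocks by *assuming* that the 2-cocycles on the two sides agree. These cocycles can be nontrivial in the minimal principal series [ABPS3, Example 5.5]. Solleveld [Sol1, Introduction] asks how they are related to the inner twist.

### New results

For $Y\subset{}^LG$, let $Z_{\rm sc}(Y)$ be the preimage in $\hat G_{\rm sc}$ of the image of $Z_{\hat G}(Y)$ in $\hat G_{\rm ad}$. For a parameter $\phi:W_F\times\mathrm{SL}_2(\mathbb C)\to{}^LG$, put
$$S_\phi=Z_{\rm sc}(\operatorname{im}\phi),\qquad H_\phi=Z_{\rm sc}(\phi(W_F)),\qquad u_\phi=\phi\big(1,\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\big).$$
The *infinitesimal parameter* of $\phi$ is $w\mapsto\phi(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2}))$.

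The inner form $G$ determines a character of $Z(\hat G_{\rm sc})^\Gamma$ [Kot, Tha]. Extend it to a character $\zeta$ of $Z(\hat G_{\rm sc})$. Following Arthur, an *enhancement* of $\phi$ is an irreducible representation $\rho$ of $\pi_0(S_\phi)$ on which $Z(\hat G_{\rm sc})$ acts by $\zeta$.

The generalized Springer correspondence for $H_\phi$ attaches to $(u_\phi,\rho)$ a cuspidal quasi-support $(H',u',\rho')$ [AMS1, §§5, 7]. Let $\Phi_e(G,M)$ be the set of $\hat G$-classes of pairs $(\phi,\rho)$ for which the centralizer of $Z(H')^\circ$ in ${}^LG$ is conjugate to ${}^LM$. For such a pair, $(\phi|_{W_F},u',\rho')$ is an enhanced discrete parameter of $M$. It is unique up to $W$, and we call it the *support* of $(\phi,\rho)$.

In the next theorem, $\sigma\mapsto(\phi_\sigma,\rho_\sigma)$ is the correspondence for $M$ given by Theorem B.

**Theorem A.** *For every connected reductive $F$-group $G$ there are bijections*
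$$\mathrm{Irr}(N(F))\longleftrightarrow\mathrm{Irr}(G,M)\longleftrightarrow\Phi_e(G,M),$$
*the second written $\pi\mapsto(\phi_\pi,\rho_\pi)$, with the following properties.*

1. *If $\pi$ has cuspidal support $\sigma$, then $\phi_\pi$ and $\phi_\sigma$ have conjugate infinitesimal parameters. For some positive unramified twist $\sigma'$ of $\sigma$, the support of $(\phi_\pi,\rho_\pi)$ is $(\phi_{\sigma'},\rho_{\sigma'})$, and the associated representation of $N(F)$ contains $\sigma'$. Thus Bernstein components correspond.*
2. *$\pi$ is tempered if and only if $\phi_\pi$ is bounded. It is essentially square-integrable if and only if $\phi_\pi$ is discrete.*
3. *Let $\pi$ be the Langlands quotient attached to a tempered representation $\pi_L$ of a Levi subgroup $L$ and a positive character $\nu$. Let $\sigma$ be the cuspidal support of $\pi_L$. Then $\phi_\pi$ is the twist by $\nu$ of the unique bounded parameter of $L$ with the same infinitesimal parameter as $\phi_\sigma$. In particular $\phi_\pi$ is canonical.*
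4. *The map $\pi\mapsto\phi_\pi$ satisfies Borel's remaining desiderata [Bor, §10]. It is compatible with central characters, with twisting by $H^1(W_F,Z(\hat G))$, and with homomorphisms having central kernel and commutative cokernel.*

By Clifford theory, $\mathrm{Irr}(N(F))$ is a twisted extended quotient of $\mathrm{Irr}(M)$ by $W$. So Theorem A extends the triangle of [ABPS1] to all reductive groups. For quasi-split $G$, property 3 shows that $\phi_\pi$ is the parameter of [Sol2].

As in [ABPS1], the enhancement $\rho_\pi$ depends on choices. We do not normalize it, and we make no claim about endoscopic character identities.

Suppose $B_0\subset B$ is a normal subgroup of finite index and $\epsilon$ is a finite-dimensional irreducible representation of $B_0$. We write $o(\epsilon)\in H^2((B/B_0)_\epsilon,\mathbb C^\times)$ for the obstruction to extending $\epsilon$ to its stabilizer. For $\sigma\in\mathrm{Irr}(M)$ we use $M(F)\subset N(F)$.

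Let $\hat N=N_{\hat G}({}^LM)$, so that $\hat N/\hat M=W$. A subscript $c$ denotes preimage in $\hat G_{\rm sc}$. For a discrete parameter $\phi$ of $M$, put $S^M_\phi=S_\phi\cap\hat M_c$ and $S^N_\phi=S_\phi\cap\hat N_c$. Let $\Phi_e(M)$ be the set of $\hat M$-classes of pairs $(\phi,\rho)$, with $\phi$ discrete and $\rho\in\mathrm{Irr}(\pi_0S^M_\phi)$ lying over $\zeta$. For $o(\rho)$ we use $S_\phi^M\subset S_\phi^N$.

**Theorem B.** *There is a bijection $\mathrm{Irr}(M)\to\Phi_e(M)$, $\sigma\mapsto(\phi_\sigma,\rho_\sigma)$, equivariant for $H^1(W_F,Z(\hat M))\rtimes W$. The parameter $\phi_\sigma$ is canonical, and*
$$o(\sigma)\,o(\rho_\sigma)=1\quad\text{in }H^2(W_\sigma,\mathbb C^\times).$$

Put $\mathfrak t=X^*(M)_F\otimes\mathbb C=\mathrm{Lie}\,Z(\hat M)^\Gamma$, with real form $\mathfrak t_{\mathbb R}$. For $\nu\in\mathfrak t$, write $\sigma_\nu$ and $\phi_\nu$ for the corresponding unramified twists. For an indivisible relative root $a$, let $\mu_a$ be Harish-Chandra's rank one $\mu$-function. Let $\hat{\mathfrak n}_a\subset\hat{\mathfrak g}$ be the sum of the $\mathfrak t$-weight spaces for the positive multiples of $a^\vee$.

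**Theorem C.** *For $\sigma\in\mathrm{Irr}(M)$ and $\phi=\phi_\sigma$, the following meromorphic functions of $\nu$ have the same divisor:*
$$\mu_a(\sigma_\nu)\qquad\text{and}\qquad\gamma(0,\hat{\mathfrak n}_a\circ\phi_\nu,\psi)\,\gamma(0,\hat{\mathfrak n}_{-a}\circ\phi_\nu,\bar\psi).$$

Enlarging $M$, as we do in §3, follows Gelbart–Knapp and [HS]. The global approach to Plancherel measures follows [Sha, MS, Cho, GL]. Separating places by their periods is a classical device, used for instance by Deligne–Serre and Henniart.

## 2. Quoted results on Hecke algebras

Let $W'=W(\Sigma)\rtimes R$ act faithfully on $\mathfrak t$, where $R$ stabilizes a positive system of the root system $\Sigma$. Let $(\ell_a)_{a\in\Sigma}$ be an equivariant family of linear forms defining the reflection hyperplanes. Let $\natural$ be a 2-cocycle of $R=W'/W(\Sigma)$. The twisted graded Hecke algebra $\mathbb H(W',\ell,\natural)$ is $\mathbb C[W',\natural]\otimes\mathbb C[\mathfrak t]$, with relations
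$$N_rf=r(f)N_r\quad(r\in R),\qquad N_{s_a}f-s_a(f)N_{s_a}=\frac{f-s_a(f)}{\ell_a}\quad(a\text{ simple}).$$

Inverting $\natural$ gives the opposite algebra, and replacing $\ell$ by $-\ell$ gives an isomorphic algebra. Both identifications are the identity on $\mathbb C[\mathfrak t]$. Whether a finite-dimensional module is tempered, or discrete series, depends only on its $\mathbb C[\mathfrak t]$-weights.

**(Q1) The $p$-adic side** ([Sil], [Sol1, Theorems B and C], [Hei, §8]). Let $\sigma\in\mathrm{Irr}(M)$ be unitary. On $\mathfrak t_{\mathbb R}$, the function $\mu_a(\sigma_\nu)$ either has no zeros or poles, or has the divisor of $\ell_a^2/(\ell_a^2-1)$ for a positive multiple $\ell_a$ of $a^\vee$. The roots of the second kind form a root system $\Sigma_\sigma$, and $W_\sigma=W(\Sigma_\sigma)\rtimes R_\sigma$.

For some cocycle $\natural_\sigma$, the following two categories are equivalent:

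- finite length representations of $G(F)$ with cuspidal support in $\{\sigma_\lambda:\lambda\in\mathfrak t_{\mathbb R}\}$;
- finite-dimensional right $\mathbb H(W_\sigma,\ell,\natural_\sigma)$-modules with real weights.

For a suitable minimal parabolic $P\supset M$, the equivalence identifies the functor $E\mapsto I_P^G(\sigma\otimes E)$ with induction from $\mathbb C[\mathfrak t]$, and it preserves temperedness. Essentially square-integrable representations occur only if $\Sigma_\sigma$ has full rank. They then correspond to the essentially discrete series modules.

**(Q2) The Galois side** ([Lus2, §§2, 8], [AMS1, §§4–5], [AMS2, Theorems 1–3 and §§3–4]). Let $(H',u',\rho')$ be a cuspidal quasi-support of a possibly disconnected complex reductive group $H$. Let $W'$ be its stabilizer in $N_H(H')/H'$. Let $\mathcal U$ be the set of $H$-classes of pairs $(u,\rho)$ with this quasi-support.

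The nonzero weights of $Z(H')^\circ$ in $\mathfrak h$ form a root system. For an indivisible root $\alpha$, one has $\dim\mathfrak h_{2\alpha}\le1$, by the list in [Lus2, 2.13]. Let $c(\alpha)-2$ be the largest highest weight on $\mathfrak h_\alpha\oplus\mathfrak h_{2\alpha}$ of the $\mathrm{SL}_2$ attached to $u'$.

There is a twisted group algebra $\mathbb C[W',\natural^\vee]$, with $\natural^\vee$ inflated from the quotient of $W'$ by the Weyl group of this root system. By construction, its $w$-component is the line of homomorphisms between the cuspidal local system and its $w$-translate. Taking stalks at $u'$ gives $[\natural^\vee]=o(\rho')^{\pm1}$.

The set $\mathcal U$ is in bijection with each of:

- $\mathrm{Irr}\,\mathbb C[W',\natural^\vee]$;
- the simple tempered modules with real weights of $\mathbb H(W',(2\alpha/c(\alpha)),\natural^\vee)$.

If $\lambda$ is a weight of the module attached to $(u,\rho)$, then $\lambda+\frac12h_{u'}$ is $H$-conjugate to $\frac12h_u$. Here $h$ denotes the neutral element of an $\mathfrak{sl}_2$-triple. If $H^\circ$ is semisimple, the module is discrete series exactly when $u$ is distinguished.

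Exponents $\pm1$ depend on conventions and will not matter.

**Remark 2.1.** The choice of the extension $\zeta$ is harmless. Indeed, $s\mapsto\big(w\mapsto s\cdot\mathrm{Ad}(\phi(w))(s)^{-1}\big)$ is a homomorphism from $S_\phi$ to the abelian group $Z^1(W_F,Z(\hat G_{\rm sc}))$. Its kernel on $Z(\hat G_{\rm sc})$ is $Z(\hat G_{\rm sc})^\Gamma$. So the ratio of two extensions extends to a character of this abelian group, and hence to all the groups $\pi_0(S_\phi)$ simultaneously.

## 3. Langlands parameters for $M$

By Kneser and Bruhat–Tits (see [Tit, §4]), the simply connected cover of $M_{\rm der}$ is
$$K=\prod_{i\in I}K_i,\qquad K_i=\mathrm{Res}_{E_i/F}\mathrm{SL}_1(D_i),$$
with $D_i$ a central division algebra over $E_i$ of degree $d_i>1$. Put $K^\sharp=\prod\mathrm{Res}_{E_i/F}\mathrm{GL}_1(D_i)$. Its centre $Z^\sharp$ and its quotient $C=K^\sharp/K$ are induced tori.

Let $Z$ and $Z_K$ be the scheme-theoretic centres of $M$ and $K$, so that $M=(K\times Z)/Z_K$. Define
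$$\tilde M=(K^\sharp\times Z)/Z_K,\qquad\tilde Z=(Z^\sharp\times Z)/Z_K.$$
Then $\tilde M/M=C$. The group $\tilde Z$ is a torus, being an extension of $M/M_{\rm der}$ by a quotient of $Z^\sharp$. Also $\tilde M=(K^\sharp\times\tilde Z)/Z^\sharp$, and by Hilbert 90 the same holds on $F$-points. Hence an irreducible representation $\tilde\sigma$ of $\tilde M(F)$ is a pair $(\tau,\omega)$. Here $\tau=\bigotimes\tau_i\in\mathrm{Irr}(K^\sharp)$, and $\omega$ is a character of $\tilde Z(F)$ that pulls back to the central character of $\tau$.

The dual group $\tilde M^\vee$ is the fibre product of $\hat K^\sharp$ and $\tilde Z^\vee$ over $\hat Z^\sharp$. It is a central extension of $\hat M$ by $\hat C=Z(\hat K^\sharp)$.

The Jacquet–Langlands and Langlands correspondences give a bijection $\tau\mapsto\phi_\tau$ onto the discrete parameters of $K^\sharp$ [ABPS2, §2]. Let $\phi_\omega$ be the parameter of $\omega$. The images of $\phi_\tau$ and $\phi_\omega$ in $Z^1(W_F,\hat Z^\sharp)$ are cohomologous. The determinant $Z(\hat K^\sharp)\to\hat Z^\sharp$ is surjective, so we can make these images equal. It is also surjective on $\Gamma$-invariants, so the resulting parameter $\tilde\phi=(\phi_\tau,\phi_\omega)$ is unique up to conjugacy. Thus $\tilde\sigma\mapsto\tilde\phi$ is a bijection onto the discrete parameters of $\tilde M$. By Schur's lemma,
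$$Z_{\tilde M^\vee}(\tilde\phi)=Z(\tilde M^\vee)^\Gamma.\tag{3.1}$$
The projection to $\hat K^\sharp$ is the identity on $\hat C$, so it gives a $\Gamma$-equivariant splitting
$$Z(\tilde M^\vee)=\hat C\times Z(\hat M).\tag{3.2}$$

Put $X=\mathrm{Hom}(C(F),\mathbb C^\times)=H^1(W_F,\hat C)$ and $\tilde X=H^1(W_F,Z(\tilde M^\vee))$. The bijection $\tilde\sigma\mapsto\tilde\phi$ commutes with twisting by $\tilde X$, because $\tau\mapsto\phi_\tau$ and $\omega\mapsto\phi_\omega$ commute with twisting.

Every $\sigma\in\mathrm{Irr}(M)$ occurs in some $\tilde\sigma$, unique up to $X$. The restriction $\tilde\sigma|_{M(F)}$ is semisimple, and
$$\mathrm{End}_{M(F)}(\tilde\sigma)=\bigoplus_{\chi\in X}\mathrm{Hom}_{\tilde M(F)}(\chi\tilde\sigma,\tilde\sigma).\tag{3.3}$$
These are standard facts of Clifford theory [HS, Chapter 2]. They hold in any characteristic, since the groups are compact modulo centre. Dually, every parameter of $M$ lifts to $\tilde M$ [Lab], uniquely up to $X$.

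Define $\phi_\sigma$ to be the image of $\tilde\phi$ in ${}^LM$. Every discrete parameter of $M$ arises in this way, and the fibre over $\phi_\sigma$ is the set of constituents of $\tilde\sigma|_{M(F)}$. The only choice made was between $D_i$ and $D_i^{\rm op}$. It is immaterial, because $\tau\mapsto\phi_\tau$ respects contragredients.

**Lemma 3.1.** *The map $\sigma\mapsto\phi_\sigma$ commutes with twisting by $H^1(W_F,Z(\hat M))$. It matches unitary representations with bounded parameters. If $\eta:M_1\to M$ has central kernel and normal image, then every constituent of $\sigma\circ\eta$ has parameter ${}^L\eta\circ\phi_\sigma$.*

*Proof.* The first assertion follows from (3.2). The second holds for $\tilde M$, and unitary representations and bounded parameters have unitary and bounded lifts. For the third, $\eta$ extends to $\tilde M_1\to\tilde M$, identifying $K_1^\sharp$ with a product of factors of $K^\sharp$. The claim is then functoriality of the correspondence for tori. ∎

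## 4. Lifting the Weyl group

For an indivisible relative root $a$, let $G_a$ be the simply connected cover of the group generated by the root subgroups $U_{\pm a}$. It is a Weil restriction of an absolutely almost simple group of rank one. By [Tit, §4], that group is either quasi-split ($\mathrm{SL}_2$ or $\mathrm{SU}_3$) or appears in the following table.

| Group | Degrees $d_i$ | $\hat{\mathfrak n}_a$ up to twist, omitting characters |
|---|---|---|
| $\mathrm{SL}_2(D)$ | $d,\ d$ | $V_d\otimes V_d'^\vee$ |
| ${}^2A_3$ | $2$ | $\mathrm{Ind}_E^F(V_2)$ |
| $C_2$ | $2$ | $V_2$ |
| $C_3$ | $2,\ 2$ | $V_2\otimes\mathrm{Sym}^2V_2'$ |
| ${}^2D_4$ | $2$, and $2$ over $E$ | $V_2\otimes\mathrm{Asai}(V_2')$ |
| ${}^1D_5$ | $2,\ 4$ | $V_2\otimes\Lambda^2V_4'$ |

Here $E/F$ is the quadratic extension defining the outer form, and $V_d,V_d'$ are standard representations of the factors of $\hat K^\sharp$. In the last four rows, $\hat{\mathfrak n}_a$ is the nilradical attached to $\mathfrak{gl}_2\times\mathfrak{so}_m\subset\mathfrak{so}_{m+4}$, for $m=1,3,4,6$.

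The next lemma is the classical argument for extending a character of a torus to its inertia group in the normalizer.

**Lemma 4.1.** *Let $B$ be an extension of $W$ by an abelian group $A$. Suppose the simple reflections have lifts $n_a\in B$ satisfying the braid relations. Then every character $\omega$ of $A$ extends to its stabilizer in $B$.*

*Proof.* Define $n_w$ using reduced words. If $wa=b$ with $a,b$ simple, then $n_wn_a=n_bn_w$. Also $n_a$ centralizes $n_a^2$. So there is a $W$-equivariant map $h\mapsto z_h\in A$ on the set of walls, taking the wall of $a$ to $n_a^2$.

Let $J(w)$ be the set of walls separating the fundamental chamber from its $w$-translate. Induction on the length of $w'$ gives
$$n_wn_{w'}=\Big(\prod_{h\in J(w)\cap wJ(w')}z_h\Big)n_{ww'}.$$
Choose square roots $g(h)$ of $\omega(z_h)$ that are constant on $W_\omega$-orbits. The set $J(ww')$ is the symmetric difference of $J(w)$ and $wJ(w')$. Hence $zn_w\mapsto\omega(z)\prod_{h\in J(w)}g(h)$ is a character of the stabilizer. ∎

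**Lemma 4.2.** *One can identify the factors $K_i$ within each $W$-orbit, and lift the simple reflections to elements $n_a\in N(F)$, so that the $n_a$ satisfy the braid relations and act on $K=\prod K_i$ by permuting coordinates.*

*Proof.* We may assume that $G$ is simply connected and absolutely almost simple. Then $G_a\subset G$ centralizes the factors $K_i$ that it does not contain. By Tits' tables, each $G_a$ is quasi-split or is itself in the table above. The rows $C_2$ and $C_3$ occur only when $G$ has type $B$ or $C$.

For $1\ne u\in U_a(F)$, let $m(u)$ be the unique element of $N(F)\cap U_{-a}(F)uU_{-a}(F)$. Elements $m(u_a)$, with $a$ simple, satisfy the braid relations for every choice of the $u_a$ [BT, 6.1.8].

Suppose first that the rows $C_2$ and $C_3$ do not occur. Identify the factors in each orbit arbitrarily over $F$, and choose $n_a=m(u_a)$ as follows.

- If $G_a$ is quasi-split, take any $u_a$.
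- Let $G_a=\mathrm{SL}_2(D)$. Every $F$-automorphism of $\mathrm{SL}_1(D)$ is conjugation by an element of $D^\times$, since $D\not\cong D^{\rm op}$ in degree greater than 2. So the chosen identification of the two factors is $x\mapsto yxy^{-1}$ for some $y$. Take $n_a=\left(\begin{smallmatrix}0&-y^{-1}\\y&0\end{smallmatrix}\right)$, which has the form $m(u_a)$.
- In the rows ${}^2A_3$, ${}^2D_4$ and ${}^1D_5$, the groups $U_{\pm2a}$ have dimension one, so $K$ centralizes them. Take $u_a\in U_{2a}(F)$. Then $n_a$ centralizes $K$.

Suppose next that $G$ is non-split of type $C$. It is the unitary group of a quaternionic hermitian form. Take a Witt basis $e_j,f_j$ of the hyperbolic part. The permutations of this basis preserving the set of pairs $\{e_j,f_j\}$ form a subgroup of $N(F)$ isomorphic to $W$, and it acts as required.

Finally let $G$ be non-split of type $B_n$, with $n\ge3$. Then $K=\mathrm{SL}_1(D)$ lies in $G_a$ for the last simple root $a$, and $G_a$ has type $C_2$. Choose $n_a\in G_a(F)$ as in the previous paragraph, and elements $m(u)$ for the other roots.

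Only the relation between $a$ and its neighbour $b$ needs checking, and we use Steinberg's argument. The element $n_bn_an_b$ normalizes $G_a$, and $n_an_bn_a$ normalizes $G_b$. Hence $(n_an_b)^2(n_bn_a)^{-2}\in G_a\cap G_b$. This intersection is trivial, because $G$ is simply connected and the two subgroups correspond to disjoint sets of absolute simple roots. ∎

Put $N'=Z(F)\langle n_a\rangle$. An element of $N'\cap M(F)$ centralizes $K$, so $N'$ is an extension of $W$ by $Z(F)$. It acts on $\tilde M$, permuting the factors of $K^\sharp$. Consequently $\tilde\sigma\mapsto\tilde\phi$ is $W$-equivariant.

On the dual side, fix a $\Gamma$-stable pinning of $\hat G_{\rm sc}$ for which $\hat M_c$ is standard. Identify $W$ with the group of $\Gamma$-fixed elements of the absolute Weyl group that preserve the set of simple roots of $\hat M$. Absolute lengths add along reduced words of $W$. So the Tits lifts $\hat n_a$ of the simple reflections of $W$ satisfy the braid relations. They are $\Gamma$-fixed and preserve the pinning of $\hat M_c$.

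Thus $\hat N'=Z(\hat M_c)\langle\hat n_a\rangle$ is an extension of $W$ by $Z(\hat M_c)$. It acts by permuting coordinates on the derived group $\hat M_{\rm sc}=\prod\hat K_{i,\rm sc}$ of $\hat M_c$.

Put $\hat A=(Z(\hat M_c)^\Gamma)^\circ$. The group $Z(\hat M/Z(\hat G))$ is an induced torus, so its $\Gamma$-invariants are connected. Therefore
$$Z(\hat M_c)^\Gamma=Z(\hat G_{\rm sc})^\Gamma\hat A.\tag{4.1}$$
The group $G$ is a twist of its quasi-split form $G^*$ by a class in $H^1(F,M^*/Z(G^*))$. The Kottwitz character $\zeta_M$ of this class is a character of $Z(\hat M_c)^\Gamma$, trivial on $\hat A$. By functoriality, it restricts to the Kottwitz characters of $G$ on $Z(\hat G_{\rm sc})^\Gamma$ and of $K$ on $Z(\hat M_{\rm sc})^\Gamma$.

**Lemma 4.3.** *The character $\zeta_M$ extends to a character of the abstract group $\hat N'$.*

*Proof.* By Lemma 4.1, it suffices to find a $W$-invariant extension to $Z(\hat M_c)$. A $W$-invariant algebraic character is trivial on $\hat A$, since $W$ has no invariants in $\mathrm{Lie}\,\hat A$. So by (4.1) we need only check its values on $Z(\hat G_{\rm sc})^\Gamma$.

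We may assume $G$ absolutely almost simple: for a Weil restriction, use the projection to one factor of the dual group. If $G$ is quasi-split, take the trivial character. If $G^*$ is split, $\zeta_M$ itself works, by (4.1). Two cases remain. In both, $Z(\hat G_{\rm sc})^\Gamma$ has order two, and we need a character that is nontrivial on it.

In type ${}^2A_{2n+1}$, the group $\hat M_c\subset\mathrm{SL}_{2n+2}$ has blocks $(1^n,2,1^n)$. Take the scalar by which a central element acts on the middle block.

In type ${}^2D_n$, the Levi subgroup has type $\mathrm{GL}_2^m\times\mathrm{SO}_{2(n-2m)}$, with $n-2m\in\{1,2\}$. The group $W$ is generated by the permutations of the first $m$ pairs of coordinates, and by $(x,y)\mapsto(-y,-x)$ on one pair. Take the spin weight $\frac12(1,-1,\dots,1,-1,1,\dots,1)$, with $m$ pairs $(1,-1)$. It is $W$-invariant, and it is nontrivial on $Z(\hat G_{\rm sc})^\Gamma=\ker(\mathrm{Spin}_{2n}\to\mathrm{SO}_{2n})$. ∎

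From now on $\zeta$ denotes this character of $\hat N'$ and its restrictions. Remark 2.1 allows this choice.

## 5. Proof of Theorem B

Fix $\tilde\sigma=(\tau,\omega)$, acting on a space $V$. Let $\tilde\phi$ be its parameter and $\phi$ the image of $\tilde\phi$ in ${}^LM$. Let $\mathcal A$ be the stabilizer of $\tilde\sigma$, equivalently of the class of $\tilde\phi$, in $X\rtimes W$. Put $\mathcal A_0=\mathcal A\cap X$, so that $\mathcal A/\mathcal A_0=W_\phi$.

We describe each side by a central extension of $\mathcal A$ by $\mathbb C^\times$, and then show that the two extensions are isomorphic. A representation of such an extension is *genuine* if $\mathbb C^\times$ acts by the identity character.

**Step 1: the $p$-adic extension.** Let $\mathcal P$ be the group of triples $(\chi,w,T)$ with $(\chi,w)\in\mathcal A$, $T\in\mathrm{GL}(V)$ and
$$T\tau(k)T^{-1}=(\chi^{-1}\tau)(w(k))\qquad(k\in K^\sharp(F)).$$
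Here $w$ permutes the coordinates. Let $\mathcal P_0$ be the preimage of $\mathcal A_0$. For $n\in N'$ over $w$,
$$T\tilde\sigma(m)T^{-1}=(\chi^{-1}\tilde\sigma)(nmn^{-1})\qquad(m\in\tilde M(F)).\tag{5.1}$$
This holds on $K^\sharp(F)$ by Lemma 4.2, and on $\tilde Z(F)$ because $(\chi,w)$ fixes $\omega$.

The characters $\chi$ are trivial on $M(F)$, so $W_\phi$ fixes $\omega|_{Z(F)}$. By Lemma 4.1, this character extends to a character $\omega'$ of the preimage of $W_\phi$ in $N'$. By (5.1),
$$\big((\chi,w,T),\,mn\big)\longmapsto\omega'(n)\,\tilde\sigma(m)\,T\qquad(m\in M(F),\ n\in N'\text{ over }w)$$
is a well-defined representation of the fibre product $\mathcal P\times_WN(F)$ on $V$.

By (3.3) and the double commutant theorem, its restriction to $\mathcal P_0\times M(F)$ is
$$V=\bigoplus_\epsilon\epsilon\boxtimes\sigma_\epsilon.$$
Here $\epsilon\mapsto\sigma_\epsilon$ is a bijection from the genuine irreducible representations of $\mathcal P_0$ onto $\{\sigma:\phi_\sigma=\phi\}$. The fibre product permutes the summands, so this bijection is $W_\phi$-equivariant, and each summand extends to its stabilizer. Therefore
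$$o(\epsilon)\,o(\sigma_\epsilon)=1.\tag{5.2}$$

**Step 2: the Galois extension.** Consider the triples $(x,w,t)\in(\hat M_{\rm sc}\rtimes W)\times\mathbb C^\times$ such that
$$\chi\cdot\mathrm{Ad}(x,w)\phi_\tau=\phi_\tau$$
for a cocycle $\chi$ in $\hat C$ with $([\chi],w)\in\mathcal A$. Identify $(xz,w,t)$ with $(x,w,\zeta(z)t)$ for $z\in Z(\hat M_{\rm sc})$. Since $\zeta$ is $W$-invariant, the classes form a group $\mathcal G$. By Schur's lemma it is a central extension of $\mathcal A$ by $\mathbb C^\times$. Let $\mathcal G_0$ be the preimage of $\mathcal A_0$.

If $s\in Z_{\hat N}(\phi)$ lies over $w$, then $\chi\cdot(s\cdot\tilde\phi)=\tilde\phi$ for a cocycle $\chi$ in $\hat C$, whose class is determined by $s$. The homomorphism $s\mapsto([\chi],w)$ maps $Z_{\hat N}(\phi)$ onto $\mathcal A$. Its kernel is the image of $Z_{\tilde M^\vee}(\tilde\phi)$, which is $Z(\hat M)^\Gamma$ by (3.1) and (3.2). Hence
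$$S^N_\phi\big/Z(\hat G_{\rm sc})\hat A\cong\mathcal A.$$

We have $\hat N_c=\hat M_{\rm sc}\hat N'$ and $\hat M_{\rm sc}\cap\hat N'=Z(\hat M_{\rm sc})$. For $x\in\hat M_{\rm sc}$ and $n\in\hat N'$ over $w$, put
$$\theta(xn)=(x,w,\zeta(n)).$$
By Lemma 4.3, this is a well-defined homomorphism modulo the identification above. It maps $S^N_\phi$ into $\mathcal G$, compatibly with the projections to $\mathcal A$. It equals $\zeta$ on $Z(\hat G_{\rm sc})$ and is trivial on $\hat A$.

So $\mathcal G$ is the pushout of $\pi_0(S_\phi^N)$ along $\zeta$. Consequently $\epsilon\mapsto\epsilon\circ\theta$ is a bijection from the genuine irreducible representations of $\mathcal G_0$ onto the enhancements of $\phi$ for $M$. It is $W_\phi$-equivariant and preserves obstruction classes.

**Step 3: $\mathcal P\cong\mathcal G$.** If $I$ is empty, both groups are $\mathcal A\times\mathbb C^\times$. Otherwise, consider one factor $K_i$. Fix a model and a parameter for each $\tau\in\mathrm{Irr}(D_i^\times)$. Define two groupoids with these $\tau$ as objects.

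- In the first, a morphism $\tau\to\tau'$ is a character $\chi$ of $E_i^\times$ together with an isomorphism $\chi\tau\to\tau'$.
- In the second, it is a character $\chi$ together with a pair $(x,t)\in\hat K_{i,\rm sc}\times\mathbb C^\times$, taken modulo $(xz,t)\sim(x,\zeta(z)t)$. We require $\chi\cdot\mathrm{Ad}(x)\phi_\tau=\phi_{\tau'}$ for a cocycle representing $\chi$.

In both groupoids, the morphisms with a given $\chi$ form a $\mathbb C^\times$-torsor if $\chi\tau\cong\tau'$, and there are none otherwise.

We use the theorem of Hiraga and Saito [HS, Lemma 12.5], extended to positive characteristic in [ABPS2, §3]. It says that *the two automorphism groups of $\tau$ are isomorphic as central extensions of $\{\chi:\chi\tau\cong\tau\}$ by $\mathbb C^\times$.* It is stated over $E_i$, using the Kottwitz character of $D_i$. Shapiro's lemma and Remark 2.1 give our formulation.

Choose a base object in each connected component. For every other object, choose a morphism from the base object in each groupoid, with the same $\chi$. This extends the Hiraga–Saito isomorphisms at the base objects to an isomorphism of groupoids that preserves objects, characters and scalars. Fix it once and for all, using the same one for all factors in a $W$-orbit.

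An element of $\mathcal P$ over $(\chi,w)$ is a family of morphisms $\tau_{w^{-1}i}\to\tau_i$ over $\chi_i$ in the first groupoids, modulo rescalings with product 1. Multiplication is composition. The same description holds for $\mathcal G$ with the second groupoids. Hence $\mathcal P\cong\mathcal G$ as central extensions of $\mathcal A$.

**Step 4: conclusion.** Send $\sigma_\epsilon$ to $(\phi,\epsilon\circ\theta)$. This is a bijection on the fibres over $\phi$, and (5.2) gives $o(\sigma)o(\rho_\sigma)=1$.

Now let an arbitrary $(\chi,w)\in\tilde X\rtimes W$ carry $\tilde\sigma$ to $\tilde\sigma'=(\tau',\omega')$. Choose corresponding families of morphisms $\tau_{w^{-1}i}\to\tau'_i$ over $\chi|_{K^\sharp}$ in the two groupoids. Conjugation by these families transports $\mathcal P$ and $\mathcal G$ to their analogues for $\tilde\sigma'$, compatibly with Step 3.

By the analogue of (5.1), the first transport induces $\sigma\mapsto\chi\otimes w\sigma$. Since $\theta$ is a homomorphism on all of $\hat N_c$, the second induces $(\phi,\rho)\mapsto\chi\cdot w(\phi,\rho)$. So the bijections on fibres do not depend on the lift $\tilde\sigma$. Together they are equivariant for $(\tilde X/X)\rtimes W=H^1(W_F,Z(\hat M))\rtimes W$. ∎

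We also need to know that every element of $\Phi_e(M)$ is cuspidal.

**Lemma 5.1.** *Let $(\phi,\rho)\in\Phi_e(M)$ and $H'=H_\phi\cap\hat M_c$. Then $(H',u_\phi,\rho)$ is a cuspidal quasi-support of $H_\phi$, with $Z(H')^\circ=\hat A$. Its group $W'$ in (Q2) is the stabilizer of $(\phi,\rho)$ in $W$.*

*Proof.* The parameter of $\tau_i$ is the tensor product of an irreducible representation of $W_{E_i}$ and the $m_i$-dimensional representation of $\mathrm{SL}_2$, for some $m_i\mid d_i$. So $H'^\circ$ is isogenous to $\hat A\times\prod\mathrm{SL}_{m_i}$, and $u_\phi$ is regular in it.

The centre of $\mathrm{SL}_{m_i}$ embeds in $Z(\hat K_{i,\rm sc})^\Gamma\cong\mu_{d_i}$. There $\zeta$ is faithful, because $D_i$ is a division algebra. Hence $\rho$ is cuspidal [Lus1, §10.3]. Finally, the centralizer and normalizer of $\hat A$ in $\hat G_{\rm sc}$ are $\hat M_c$ and $\hat N_c$. ∎

## 6. Proof of Theorem C

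The intertwining integrals defining $\mu_a$ take place in $G_a$. By Lemma 3.1, the Galois side also depends only on the pullback to $G_a$. Since $L$-factors are inductive, we may assume that $G=G_a$ is absolutely almost simple of rank one. Write $\hat{\mathfrak n}=\hat{\mathfrak n}_a$.

We use the following known case.

**(Q3)** For a quasi-split group over any local field, the formula of Theorem C holds for every representation of a Levi subgroup that is a subquotient of a representation induced from a Borel subgroup. See [KS, Sha], and [GL, §6] in positive characteristic.

So we may assume that $G$ is in the table of §4.

**Step 1: a global group.** Choose a global field $k$ with a place $v_0$ such that $k_{v_0}=F$. In positive characteristic take $k=\mathbb F_q(t)$. For an outer form, choose a quadratic extension $k'/k$ with $k'_{v_0}=E$; otherwise put $k'=k$.

Choose two further finite places $v_1,v_2$, with $k'_{v_1}$ a field. If $k$ is a number field, take them prime to $p$. If $k$ is a function field, take both of degree $n$, where $n$ is a large odd integer. Chebotarev's theorem allows this.

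Let $\mathbf G^*\supset\mathbf M^*$ be the quasi-split $k$-groups, split by $k'$, that globalize $G^*\supset M^*$. Put $\bar{\mathbf M}=\mathbf M^*/Z(\mathbf G^*)$. Its centre is an induced torus. So, over $k$ and over each completion, $H^1(\bar{\mathbf M})$ is identified with the kernel of
$$H^1(\mathbf M^*_{\rm ad})\to H^2(Z(\bar{\mathbf M})).$$

Choose global division algebras $\mathbf D_i$ with the invariant of $D_i$ at $v_0$, the opposite invariant at $v_1$, and invariant zero elsewhere. They define a class in $H^1(k,\mathbf M^*_{\rm ad})$. Its image in the Brauer group $H^2(k,Z(\bar{\mathbf M}))$ vanishes at $v_0$. It vanishes at $v_1$ too, since $v_0$ and $v_1$ have the same decomposition group in $\mathrm{Gal}(k'/k)$. Hence it vanishes at every place, and so globally.

Twisting gives $\mathbf G\supset\mathbf M$, equal to $G\supset M$ at $v_0$ and quasi-split outside $\{v_0,v_1\}$. Form $\mathbf K^\sharp$, $\tilde{\mathbf Z}$ and $\tilde{\mathbf M}$ as in §3.

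**Step 2: an automorphic representation.** Let $\mathcal K\subset\tilde{\mathbf M}(\mathbb A)$ be the product of:

- the maximal compact subgroup of $\tilde M(F)$ at $v_0$;
- the trivial group at $v_1$ and at the archimedean places;
- the image of a maximal compact subgroup of $\mathbf K^\sharp(k_v)$ at every other place $v$.

The compact group $\mathcal K$ meets $\tilde{\mathbf M}(k)$ trivially. So it embeds in the compact space $\tilde{\mathbf M}(k)\backslash\tilde{\mathbf M}(\mathbb A)^1$, and restriction of continuous functions to $\mathcal K$ is surjective. Every irreducible representation of $\mathcal K$ therefore occurs in some automorphic representation $\tilde\Pi$ of $\tilde{\mathbf M}(\mathbb A)$.

Prescribe a constituent of $\tilde\sigma$ at $v_0$, inflated cuspidal representations of the finite general linear groups at $v_2$, and the trivial representation elsewhere. This is possible because $G$ is simply connected, so that $\mathbf K^\sharp$ embeds in $\tilde{\mathbf M}$. Then $\tilde\Pi_{v_0}$ is an unramified twist of $\tilde\sigma$. Such a twist translates both functions in Theorem C, so we may ignore it.

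Write $\tilde\Pi=(\bigotimes\mathcal T_i,\Omega)$, with $\mathcal T_i$ automorphic on $\mathbf D_i^\times$ and $\Omega$ an automorphic character of $\tilde{\mathbf Z}$. Each $\mathcal T_i$ is supercuspidal above $v_2$, so its Jacquet–Langlands transfer $\Pi_i$ [Bad, BR] is cuspidal. The parameter of $\Pi_i$ at $v_0$ is $\phi_{\tau_i}$.

Restricting automorphic forms to $\mathbf M(\mathbb A)$ gives an automorphic representation $\Pi$ whose local components are constituents of those of $\tilde\Pi$. It is cuspidal, since $\mathbf M$ is anisotropic modulo its centre. At every place outside $\{v_0,v_1,v_2\}$, (Q3) applies to $\Pi_v$.

The constituents of $\tilde\sigma|_{M(F)}$ are conjugate under $M_{\rm ad}(F)$. The group $(M/Z(G))(F)$ surjects onto $M_{\rm ad}(F)$ and acts on $G$, preserving both parabolic subgroups with Levi factor $M$. So $\Pi_{v_0}$ and $\sigma$ have the same $\mu$-function.

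**Step 3: two functional equations.** Each summand of $\hat{\mathfrak n}$ in the table is a tensor construction in the standard representations, twisted by a character of ${}^L\tilde{\mathbf Z}$ and possibly induced from $k'$. Indeed, two representations with the same irreducible restriction to the derived group differ by such a character. Composed with the parameter of $\Omega$, this character becomes a Hecke character.

So $L(s,\Pi,\hat{\mathfrak n})$ is a product of Hecke $L$-functions and a Hecke twist of the $L$-function of one of
$$\Pi_1\times\Pi_2^\vee,\quad\mathrm{BC}_{k'}\Pi_1,\quad\Pi_1,\quad\Pi_1\times\mathrm{Sym}^2\Pi_2,\quad\Pi_1\times\mathrm{Asai}\,\Pi_2,\quad\Pi_1\times\Lambda^2\Pi_2.$$

Over number fields these transfers are automorphic and compatible with the local Langlands correspondence. This is Langlands' base change together with [GJ], [Kri] and [Kim, Hen]. Rankin–Selberg theory then gives a functional equation whose local factors are the Galois $\gamma$-factors. Over function fields, the same follows from [Laf] and the functional equation of Grothendieck and Deligne.

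Let $\nu_0$ be a nontrivial $k$-rational character of $\mathbf M$, and write $\Pi_s=\Pi_{s\nu_0}$. Let $\mu_v(s)$ and $\gamma_v(s)$ be the two functions of Theorem C at the place $v$. For a large finite set of places $S$, we obtain
$$\prod_{v\in S}\gamma_v(s)\doteq\frac{L^S(0,\Pi_s,\hat{\mathfrak n})\,L^S(0,\Pi_s,\hat{\mathfrak n}^\vee)}{L^S(1,\Pi_s,\hat{\mathfrak n})\,L^S(1,\Pi_s,\hat{\mathfrak n}^\vee)},$$
where $\doteq$ means equality of divisors.

The global intertwining operators satisfy $M_{P|\bar P}M_{\bar P|P}=1$ [MW, IV.1.10]. With the Gindikin–Karpelevich formula outside $S$, this gives the same expression for $\prod_{v\in S}\mu_v(s)$.

Let $\delta_v$ be the divisor of $\mu_v/\gamma_v$ on $\mathbb C$. By (Q3),
$$\delta_{v_0}+\delta_{v_1}+\delta_{v_2}=0.\tag{6.1}$$

**Step 4: separating the places.** For finite $v$, the function $\mu_v/\gamma_v$ is rational in $q_v^{-s}$. So the support of $\delta_v$ is a finite union of cosets of $(2\pi i/\log q_v)\mathbb Z$.

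For a number field, the period at $v_0$ is incommensurable with those at $v_1$ and $v_2$. A coset in the support of $\delta_{v_0}$ would meet the other two supports in only finitely many points, contradicting (6.1).

For a function field, (6.1) shows that $\delta_{v_0}$ is invariant under translation by $2\pi i/(n\log q)$. Up to translation, $\delta_{v_0}$ does not depend on $n$. Its support is discrete and $n$ is arbitrarily large.

In both cases $\delta_{v_0}=0$. ∎

## 7. Comparison of the Hecke algebras

Let $\sigma\in\mathrm{Irr}(M)$ be unitary and $\nu\in\mathfrak t_{\mathbb R}$. Let $L\supset M$ be the Levi subgroup whose roots are those orthogonal to $\nu$. Let $\mathbb H$ be the algebra of (Q1) for $L$ and $\sigma$.

Put $H=H_{\phi_{\sigma_\nu}}$. Let $\mathbb H^\vee$ be the algebra of (Q2) for $H$ and the quasi-support attached to $\sigma_\nu$ by Lemma 5.1. We enlarge its polynomial part to $\mathbb C[\mathfrak t]$, using $\mathfrak t=\mathrm{Lie}\,\hat A\oplus\mathfrak t^W$.

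**Theorem D.** *The algebra $\mathbb H$ is isomorphic to $\mathbb H^\vee$ or to its opposite, by an isomorphism that is the identity on $\mathbb C[\mathfrak t]$.*

*Proof.* **The groups.** By Theorem B and Lemma 5.1, both finite groups are $W'=W_\sigma\cap W_\nu$.

**Roots and parameters.** The parameter $\phi_\sigma$ is bounded. Uniqueness of the polar decomposition gives $H=H_{\phi_\sigma}\cap\hat L_c$. So for a root $a$ of $L$, the space $\mathfrak h\cap\hat{\mathfrak n}_a$ is the space of $\phi_\sigma(W_F)$-invariants in $\hat{\mathfrak n}_a$.

By boundedness, only these invariants contribute real zeros or poles to the $\gamma$-factors in Theorem C. Recall that $\gamma(s,V)\doteq L(1-s,V^\vee)/L(s,V)$ and $L(s,\mathrm{Sym}^m)=(1-q^{-s-m/2})^{-1}$. So a summand $\mathrm{Sym}^m$ of $\mathfrak t$-weight $\beta$, together with its dual, contributes the divisor of
$$\frac{\beta^2-(m/2)^2}{\beta^2-(m/2+1)^2}.$$

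If $\mathfrak h\cap\hat{\mathfrak n}_a=0$, Theorem C gives $a\notin\Sigma_\sigma$. Otherwise $\mathfrak h\cap\hat{\mathfrak n}_a=\mathfrak h_\alpha\oplus\mathfrak h_{2\alpha}$, with $\mathfrak h_\alpha\neq0$ and $\dim\mathfrak h_{2\alpha}\le1$. The product of the contributions then has an uncancelled pole at $\alpha=c(\alpha)/2$. By (Q1), $a\in\Sigma_\sigma$ and $\ell_a=2\alpha/c(\alpha)$.

Thus the two algebras have the same reflections and linear forms. We use the same positive system for both, with stabilizer $R\subset W'$.

**The cocycles.** By (Q2) and Theorem B, $[\natural^\vee]=o(\sigma)^{\pm1}$ on $W'$. It remains to prove that $[\natural_\sigma]=o(\sigma)^{\pm1}$ on $R$.

Let $\mathcal O=\mathbb C[[\mathfrak t]]$, with maximal ideal $\mathfrak m$ and fraction field $\mathbb K$. Let $\mathfrak m_0$ be the augmentation ideal of the central subalgebra $\mathbb C[\mathfrak t]^{W'}$. Put $\mathcal O_n=\mathbb C[\mathfrak t]/\mathfrak m_0^n\mathbb C[\mathfrak t]$. By (Q1),
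$$\varprojlim_n\mathrm{End}_{L(F)}\,I_P^L(\sigma\otimes\mathcal O_n)=\varprojlim_n\mathbb H/\mathfrak m_0^n\mathbb H$$
as rings containing $\mathcal O$.

After inverting the nonzero elements of $\mathcal O^{W'}$, the right side becomes a crossed product of $\mathbb K$ by $W'$. Since $W'$ acts faithfully, the $r$-semilinear elements of this ring, for $r\in R$, form the line $\mathbb KN_r$.

For $r\in R$, choose a representative $n\in N(F)\cap L(F)$ and an operator $T$ with $T\sigma(m)T^{-1}=\sigma(nmn^{-1})$. Define
$$J_r:I_P^L(\sigma_\lambda)\to I_P^L(\sigma_{r\lambda}),\qquad(J_rf)(g)=T\,(J_{r^{-1}P|P}f)(n^{-1}g).$$
This is a nonzero rational family of intertwining operators [Wal, IV.1]. After clearing a denominator it acts on all the $I_P^L(\sigma\otimes\mathcal O_n)$. Hence $J_r\in\mathbb K^\times N_r$.

The composition law [Wal, IV.3] gives
$$J_rJ_{r'}=o(r,r')\,e(r,r')\,J_{rr'},$$
where $o$ represents $o(\sigma)$. The factor $e(r,r')$ is a product of a positive constant, a value of the variable unramified character, and functions $\mu_a^{-1}$.

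The roots $a$ that occur lie outside $\Sigma_\sigma$, because $R$ preserves the positive roots of $\Sigma_\sigma$. For these roots $\mu_a(\sigma)>0$ [Wal, V.2]. So $e$ takes values in the uniquely divisible group $\mathbb R_{>0}(1+\mathfrak m)$, and is a coboundary. Thus $\natural_\sigma$ and $o(\sigma)^{\pm1}$ agree in $H^2(R,\mathbb K^\times)$.

Finally, $\mathcal O$ is factorial. So $\mathbb K^\times/\mathbb C^\times$ is an extension of the permutation module of divisors by the uniquely divisible group $1+\mathfrak m$. It follows that $H^1(R,\mathbb K^\times/\mathbb C^\times)=0$, so $H^2(R,\mathbb C^\times)\to H^2(R,\mathbb K^\times)$ is injective. This proves the claim. Rescaling the $N_r$ gives the isomorphism. ∎

Taking $\nu=0$, Theorem D and (Q1) describe the categories of finite length representations in the minimal principal series in terms of Langlands parameters.

## 8. Proof of Theorem A

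Each $W$-orbit in $\mathrm{Irr}(M)$ contains an element $\sigma_\nu$ with $\sigma$ unitary and $\nu\in\mathfrak t_{\mathbb R}$ dominant. Here $\nu$ is unique, and $\sigma$ is unique up to $W_\nu$. Choose one such element in each orbit.

Let $L$ and $H$ be as in §7, and let $\mathcal U(\sigma_\nu)$ be the corresponding set in (Q2). Let $\mathrm{Temp}(L,\sigma)$ be the set of irreducible tempered representations of $L(F)$ with cuspidal support in $\{\sigma_\lambda:\lambda\in\mathfrak t_{\mathbb R}\}$. With unions over the chosen elements,
$$\mathrm{Irr}(N(F))=\bigsqcup\mathrm{Irr}\,\mathbb C[W_{\sigma_\nu},o(\sigma_\nu)^{-1}],$$
$$\mathrm{Irr}(G,M)=\bigsqcup\mathrm{Temp}(L,\sigma),\qquad\Phi_e(G,M)=\bigsqcup\mathcal U(\sigma_\nu).$$
The first decomposition is Clifford theory. The second is the Langlands classification. The third is the partition by supports, using Theorem B and Lemma 5.1.

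By (Q2) and Theorem B, the first and third unions are in bijection term by term, after passing to dual modules if necessary.

By (Q1), $\mathrm{Temp}(L,\sigma)$ is the set of simple tempered right $\mathbb H$-modules with real weights. Linear duality exchanges left and right modules and preserves weights. So Theorem D and (Q2) give a bijection $\mathrm{Temp}(L,\sigma)\to\mathcal U(\sigma_\nu)$. This constructs the bijections of Theorem A.

Let $\pi$ be the Langlands quotient attached to $\pi_L\in\mathrm{Temp}(L,\sigma)$ and $\nu$, and let $(u,\rho)$ be the image of $\pi_L$. Then $\phi_\pi$ agrees with $\phi_{\sigma_\nu}$ on $W_F$, and $u_{\phi_\pi}=u$.

**Property 1.** Let $\lambda$ be a weight of the module attached to $\pi_L$. The cuspidal supports of $\pi_L$ and $\pi$ are $\sigma_\lambda$ and $\sigma_{\nu+\lambda}$. By (Q2), $\lambda+\frac12h_{u_{\phi_\sigma}}$ is $H$-conjugate to $\frac12h_u$. So $\phi_{\sigma_{\nu+\lambda}}$ and $\phi_\pi$ have $\hat L$-conjugate infinitesimal parameters. The other assertions hold by construction, with $\sigma'=\sigma_\nu$. Bernstein components correspond because the bijection of Theorem B commutes with unramified twists.

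**Property 2.** Temperedness of $\pi$ and boundedness of $\phi_\pi$ are both equivalent to $\nu=0$.

The parameter $\phi_\pi$ is discrete exactly when $S_{\phi_\pi}$ is finite, that is, when $H^\circ$ is semisimple and $u$ is distinguished. By the proof of Theorem D, $H^\circ$ is semisimple exactly when $L=G$ and $\Sigma_\sigma$ has full rank. The discrete series assertions of (Q1) and (Q2) now give the claim.

**Property 3.** The parameter $(\phi_\pi)_{-\nu}$ of $L$ is bounded. By the proof of property 1, it has the same infinitesimal parameter as $\phi_{\sigma_\lambda}$.

A bounded parameter is determined by its infinitesimal parameter. Indeed, polar decomposition recovers its restriction to $W_F$ and the neutral element of its $\mathfrak{sl}_2$-triple. By Malcev's theorem, the neutral element determines the triple up to conjugacy in the centralizer of the image of $W_F$.

**Property 4.** Twisting $\pi$ by a character twists its Langlands data and their cuspidal support. So compatibility with twists follows from property 3 and Lemma 3.1.

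Let $\eta:G_1\to G$ have central kernel and commutative cokernel. Pullback along $\eta$ commutes with parabolic induction, preserves temperedness, and takes irreducible representations to finite direct sums of irreducible ones. So each constituent of $\pi\circ\eta$ is the Langlands quotient attached to $\nu\circ\eta$ and a constituent of $\pi_L\circ\eta$. The cuspidal support of the latter occurs in $\sigma_\lambda\circ\eta$. By property 3 and Lemma 3.1, the parameter is ${}^L\eta\circ\phi_\pi$.

Finally, suppose that $Z(G)$ is a torus. The character attached to $\phi_\pi$ in [Bor, §10.1] is given by projection to ${}^LZ(G)$, so it depends only on the infinitesimal parameter. By property 1 and Lemma 3.1, applied to $Z(G)\to M$, it is the central character of $\pi$. For general $G$, this character is defined by embedding $G$ in a group with the same derived group whose centre is a torus. The claim then follows from the previous paragraph. ∎
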